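\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Sharp $A_2$ exponents for Bochner--Riesz multipliers]{Sharp $A_2$ exponents for the critical Bochner--Riesz multipliers of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal power of $[w]_{A_2}$ in the $L^2(w)$ bound for the Bochner--Riesz multiplier at the critical index, associated with a symmetric convex body in $\R^n$, $n\ge2$, with smooth boundary of positive curvature. For almost every body, in the sense of prevalence, we prove
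\[
\|B\|_{L^2(w)}\le C\,[w]_{A_2}\log^{1/2}(e+[w]_{A_2}),
\]
so that the optimal power is $1$, as in the $A_2$ theorem. For a generic body in the sense of Baire, the optimal power is $3/2$. Every number in between is the optimal power for a dense set of bodies. The upper bounds are of mixed $A_2$--$A_\infty$ type and use the sharp Reverse H\"older Inequality. The Euclidean ball remains undecided; we show that a linear bound for it would imply a strong estimate for an exponential sum over a lattice.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In this article we determine which powers of $[w]_{A_2}$ can be optimal for a Bochner--Riesz multiplier at the critical index. It turns out that smoothness and curvature of the underlying convex body do not decide the matter. Every power between $1$ and $3/2$ occurs, and it does so arbitrarily close to the ball.

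The optimal power is $1$ for the maximal function \cite{Bu} and for Calder\'on--Zygmund operators \cite{Hy}. Both results have refinements involving $A_\infty$ constants \cite{HP}, which are closely tied to the sharp Reverse H\"older Inequality (RHI) of Hyt\"onen, P\'erez and Rela \cite{HPR}. Two classical operators are bounded for all $A_2$ weights but lie outside this theory. The first is the rough homogeneous singular integral. Its optimal power was recently shown to be $3/2$: the lower bound is due to Honz\'{\i}k, and the upper bound to Honz\'{\i}k and Lerner and independently to K.~Li; see \cite{HL}.

The second is the multiplier $(1-|\xi|^2)_+^{(n-1)/2}$. Shi and Sun \cite{SS} proved its boundedness on $L^p(w)$ for $w\in A_p$. Luque, P\'erez and Rela \cite{LPR} showed that the power of $[w]_{A_p}$ is at least $\max\{1,\frac1{p-1}\}$, which raises the question of whether the $A_2$ theorem extends to this operator. The best upper bound we have found in the literature is quadratic in $[w]_{A_2}$; see \cite{CCDO} and \cite{LPRR}. As far as we know, the optimal power had not been found for any body with curved boundary.

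The difficulty is that the kernel has size $|x|^{-n}$, so that everything depends on its oscillation, while a weight can place its mass on a very sparse set adapted to the phase. The sharp RHI shows that only about $[w]_{A_2}$ dyadic scales matter. The question is whether the phase can be nearly constant on the differences of two sparse sets throughout these scales. We show that a small perturbation of the body can arrange this, and that a random perturbation prevents it for all sets at once.

Several ingredients come from earlier work. The use of the RHI together with interpolation with change of measure is taken from Hyt\"onen, Roncal and Tapiola \cite{HRT}. Lemma \ref{lem:sparse} is a variant of the testing argument of Hyt\"onen and Lacey \cite{HyL}, and the square root that it produces is in the spirit of \cite{HL}. Fitting a convex surface to a lattice goes back to Jarn\'{\i}k \cite{Ja}. Testing a bilinear form on a small random sample is a familiar device in combinatorics \cite{AVKK}.

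We now fix the notation. Throughout, $n\ge2$, cubes have sides parallel to the axes, $f(E)=\int_Ef$, $f_P=f(P)/|P|$ and $\langle f,g\rangle=\int fg$. For a weight $w$ we put
\[
[w]_{A_p}=\sup_P w_P\big((w^{1-p'})_P\big)^{p-1},\qquad
[w]_{A_\infty}=\sup_P\frac1{w(P)}\int_P\mathcal M(w\chi_P),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. For $w\in A_2$ we write
\[
(w)=\max\{[w]_{A_\infty},[w^{-1}]_{A_\infty}\},
\]
and recall from \cite{HP} that $1\le(w)\le c_n[w]_{A_2}$.

Let $\mathcal E$ be the Fr\'echet space of real even $C^\infty$ functions on $S^{n-1}$. Functions on the sphere are always extended to $\R^n$ with homogeneity of degree one when evaluated at other points. Let $\K\subset\mathcal E$ be the open set of those $h>0$ for which $D^2h(x)$ is positive definite on $x^\perp$ for every $x\ne0$. These are the support functions of the origin-symmetric convex bodies with smooth boundary of positive curvature, and we identify a body with its support function. The gauge of the body is $\rho_h(\xi)=\sup_{x\neq0} x\cdot\xi/h(x)$. The critical Bochner--Riesz operator is
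\[
B_hf=b_h*f,\qquad \widehat{b_h}=m_h=(1-\rho_h^2)_+^{(n-1)/2},
\]
where $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Its \emph{sharp exponent} is
\[
\alpha(h)=\inf\Big\{a:\ \sup_{w\in A_2}[w]_{A_2}^{-a}\|B_h\|_{L^2(w)}<\infty\Big\}.
\]

We use the usual substitute for Lebesgue null sets in infinite dimensions \cite{HSY}. A Borel set $E\subset\mathcal E$ is \emph{shy} if some compactly supported Borel probability measure on $\mathcal E$ vanishes on every translate of $E$. A property holds for \emph{almost every} body if the set of $h\in\K$ where it fails is contained in a shy set.

\subsection{Main results}
Our main theorem is the following.

\begin{theorem}[The sharp exponent]\label{thm:main}
For every $h\in\K$ we have $1\le\alpha(h)\le\frac32$. Moreover:
\begin{enumerate}
\item[(i)] $\alpha(h)=1$ for almost every $h\in\K$;
\item[(ii)] $\alpha(h)=\frac32$ on a dense $G_\delta$ subset of $\K$;
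\item[(iii)] for every $a\in[1,\frac32]$, the set $\{h:\alpha(h)=a\}$ is dense in $\K$.
\end{enumerate}
\end{theorem}

Part (i) comes from a mixed bound which matches the one for Calder\'on--Zygmund operators up to the square root of a logarithm.

\begin{theorem}[Mixed bound for almost every body]\label{thm:mixed}
For almost every $h\in\K$ there is $C$ such that, for all $w\in A_2$,
\begin{equation}\label{eq:mixed}
\|B_h\|_{L^2(w)}\le C\Big([w]_{A_2}\,(w)\log\big(e+(w)\big)\Big)^{1/2}.
\end{equation}
For these bodies, for $1<p<\infty$ and $w\in A_p$,
\begin{equation}\label{eq:Lp}
\|B_h\|_{L^p(w)}\le C_{p,h}\,[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\log^{1/2}(e+[w]_{A_p}),
\end{equation}
and the power of $[w]_{A_p}$ cannot be lowered.
\end{theorem}

Two questions are left open. We do not remove the logarithm, and we do not find the exponent of the Euclidean ball. By Theorem \ref{thm:main}, no argument that is stable under smooth perturbations can give a power below $3/2$ for the ball. Our last result shows that such a bound has arithmetic content. For an integer $M\ge2$ put
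\[
\Lambda=\Z^n+\tfrac12e_1,\qquad \Pi_M(\zeta+\tfrac12e_1)=\prod_{i=1}^n\Big(1-\frac{|\zeta_i|}M\Big)_+\quad(\zeta\in\Z^n).
\]

\begin{theorem}[The Euclidean ball]\label{thm:ball}
Let $h(x)=|x|$, and suppose that $\|B_h\|_{L^2(w)}\le C[w]_{A_2}^a$ for all $w\in A_2$. Then, for all $R\ge M\ge2$,
\[
\Big|\sum_{z\in\Lambda}\Pi_M(z)\,\frac{\cos(R|z|-\pi n/2)}{|z|^n}\Big|\le C'(\log R)^{a-1/2}.
\]
\end{theorem}

The value $a=3/2$ gives the trivial estimate, and $a=1$ would give the exponent $1/2$. For comparison, the Vinogradov--Korobov method gives the exponent $2/3$ for the model sum $\sum_{k\le t}k^{-1-it}$; see \cite[Chapter VI]{Ti}.

In Section \ref{sec:generic} we prove the bounds $1\le\alpha\le3/2$ and treat generic bodies, which is the simplest case. Section \ref{sec:general} contains the random construction, followed by the proofs of the remaining statements. Constants $c,C>0$ may depend on $n$ and on the body, but never on a weight or a scale.

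\section{The proof for generic bodies}\label{sec:generic}

We begin with the standard description of the kernel. We write $\hat x=x/|x|$ for the direction of a vector $x$.

\begin{lemma}\label{lem:kernel}
There is $d_0=d_0(n)\ge2$ with the following property. Every $h_0\in\K$ has a neighborhood $\mathcal U=\{h\in\mathcal E:\|h-h_0\|_{C^{d_0}}<2\tau\}\subset\K$ such that, uniformly for $h,h'\in\mathcal U$,
\begin{equation}\label{eq:asym}
b_h(x)=\frac{A_h(\hat x)}{|x|^n}\cos\Big(h(x)-\frac{\pi n}2\Big)+O(|x|^{-n-1}),\qquad |x|\ge1,
\end{equation}
where $A_h\in\mathcal E$, $c\le A_h\le C$ and $\|A_h-A_{h'}\|_\infty\le C\|h-h'\|_{C^2}$. Also, $m_h$ is H\"older continuous of order $1/2$, and
\begin{equation}\label{eq:stab}
|b_h|+|\nabla b_h|\le C,\qquad \|b_h-b_{h'}\|_\infty\le C\|h-h'\|_\infty^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(n-1)/2$. Split $m_h$ with a smooth function of $\rho_h$. Near the origin, $m_h-1$ is a symbol of order two, so the inner part contributes $O(|x|^{-n-2})$. For the outer part write $\xi=t\xi'$ with $\rho_h(\xi')=1$. Stationary phase in $\xi'$ \cite[Chapter VIII]{St} gives two terms
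\[
|tx|^{-\lambda}e^{\pm i(th(x)-\pi\lambda/2)}
\]
multiplied by classical symbols of order zero. Their leading coefficient is a positive multiple of $h(\hat x)\det(D^2h(\hat x)|_{x^\perp})^{1/2}$. Integration against $(1-t^2)_+^\lambda$ produces, from the endpoint $t=1$, the factor $2^\lambda\Gamma(\lambda+1)e^{\mp i\pi(\lambda+1)/2}h(x)^{-\lambda-1}$, with a relative error $O(|x|^{-1})$. This is \eqref{eq:asym}, with
\[
A_h(\hat x)=c_n\,h(\hat x)^{-\lambda}\det(D^2h(\hat x)|_{x^\perp})^{1/2}.
\]
The errors depend only on finitely many derivatives of $h$ and on lower bounds for $h$ and $D^2h(\hat x)|_{x^\perp}$.

The other statements hold because $m_h$ is bounded with compact support, $t\mapsto(1-t^2)_+^\lambda$ is H\"older continuous of order $1/2$, and $|\rho_h/\rho_{h'}-1|\le C\|h-h'\|_\infty$.
\end{proof}

Fix a smooth radial $\varphi$, supported in $\frac12\le|x|\le2$, with $\sum_{j\ge1}\varphi(2^{-j}x)=1$ for $|x|\ge2$. For $j\ge1$ let $B_j$ be convolution with $b_j=\varphi(2^{-j}\cdot)b_h$, and let $B_0$ be convolution with $b_0=b_h-\sum_{j\ge1}b_j$. Then
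\begin{equation}\label{eq:size}
|b_j|\le C2^{-jn}\chi_{\{|x|\le2^{j+1}\}},\qquad \|B_j\|_{L^2}\le C2^{-j/2}.
\end{equation}
The second bound follows from the H\"older continuity of $m_h$, since $\hat\varphi$ has integral zero. By the Cauchy--Schwarz inequality, cubes $P$ of bounded overlap satisfy
\begin{equation}\label{eq:onescale}
\sum_P|P|\,|f|_P|g|_P\le C[v]_{A_2}^{1/2}\|f\|_{L^2(v)}\|g\|_{L^2(v^{-1})}.
\end{equation}
Hence $\|B_j\|_{L^2(v)}\le C[v]_{A_2}^{1/2}$ for every $v\in A_2$. We group the scales into blocks
\[
B^N=\sum_{N\le j<2N}B_j,\qquad N=1,2,4,\dots
\]
The next lemma is where the sharp RHI enters.

\begin{lemma}\label{lem:RHI}
Let $\Phi(t)=t^\gamma$ with $0<\gamma\le1$, or $\Phi(t)=(t\log(e+t))^{1/2}$. If $\|B^N\|_{L^2(v)}\le C\Phi(N)[v]_{A_2}^{1/2}$ for all $N$ and all $v\in A_2$, then
\[
\|B_h\|_{L^2(w)}\le C[w]_{A_2}^{1/2}\,\Phi\big((w)\big),\qquad w\in A_2.
\]
\end{lemma}

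\begin{proof}
By \cite[Theorem 2.3]{HPR}, every $u\in A_\infty$ satisfies $(u^{1+\varepsilon})_P\le2(u_P)^{1+\varepsilon}$ on all cubes $P$ when $0<\varepsilon\le(2^{n+1}[u]_{A_\infty}-1)^{-1}$. Apply this to $w$ and $w^{-1}$ with $\varepsilon=2^{-n-1}/(w)$. We get $[w^{1+\varepsilon}]_{A_2}\le4[w]_{A_2}^{1+\varepsilon}$. Interpolation with change of measure \cite{SW}, with $\theta=1/(1+\varepsilon)$, gives
\[
\|B^N\|_{L^2(w)}\le\|B^N\|_{L^2}^{1-\theta}\|B^N\|_{L^2(w^{1+\varepsilon})}^{\theta}
\le C2^{-N\varepsilon/4}\,\Phi(N)\,[w]_{A_2}^{1/2}.
\]
The sum of $2^{-N\varepsilon/4}\Phi(N)$ over the powers of two is at most $C\Phi((w))$.
\end{proof}

We turn to lower bounds. For a kernel $b$, a number $R\ge2$ and an integer $M\ge2$, define
\[
\Sigma_{R,M}(b)=R^n\sum_{z\in\Lambda}\Pi_M(z)\,b(Rz).
\]
We abbreviate $\Sigma_{R,M}(h)=\Sigma_{R,M}(b_h)$. By \eqref{eq:stab},
\begin{equation}\label{eq:Sstab}
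|\Sigma_{R,M}(h)-\Sigma_{R,M}(h')|\le C(RM)^n\|h-h'\|_\infty^{1/2},\qquad h,h'\in\mathcal U.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $T$ be convolution with a bounded Lipschitz kernel $b$. If $a\ge\frac12$ and $\|T\|_{L^2(w)}\le C[w]_{A_2}^a$ for all $w\in A_2$, then
\[
|\Sigma_{R,M}(b)|\le C'\big(\log(RM)\big)^{a-1/2}\qquad\text{for all }R,M\ge2.
\]
\end{lemma}

\begin{proof}
By dilation, the same weighted bound holds for convolution with $k=R^nb(R\,\cdot)$. Put $r=(RM)^{-n-1}$ and $\varepsilon=1/\log(1/r)$, and define the periodic weight
\[
w(x)=\begin{cases}\varepsilon\operatorname{dist}(x,\Lambda)^{\varepsilon-n}&\text{if }\operatorname{dist}(x,\Lambda)<1/8,\\
\operatorname{dist}(x,\Z^n)^{n-\varepsilon}&\text{otherwise.}\end{cases}
\]
Let $\sigma=w^{-1}$. We claim that $[w]_{A_2}\le C/\varepsilon$. Over a period, $\int w\le C$ and $\int\sigma\le C/\varepsilon$. This settles the cubes of diameter at least $1/16$. If a smaller cube comes within $1/16$ of $\Z^n\cup\Lambda$, then on it $w$ is a multiple of a translate of $|x|^{\pm(n-\varepsilon)}$, whose $A_2$ constant is at most $C/\varepsilon$. On the remaining cubes $c\varepsilon\le w\le C$. The claim follows.

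Let $Y=\{0,\dots,M-1\}^n$ and $X=Y+\frac12e_1$. Let $f$ be the restriction of $\sigma$ to the balls of radius $r$ centered in $Y$, and $g$ the restriction of $w$ to the balls of radius $r$ centered in $X$. Since $r^\varepsilon=1/e$, each ball of the first kind carries $\sigma$-mass $S=c_n/\varepsilon$, and each ball of the second kind carries $w$-mass $W=c_n$. Thus
\[
\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}=M^n\sqrt{SW}.
\]
The Lipschitz constant of $k$ is at most $CR^{n+1}$, so
\[
\langle k*f,g\rangle=SW\sum_{x\in X,\,y\in Y}\big(k(x-y)+O(rR^{n+1})\big)=SWM^n\big(\Sigma_{R,M}(b)+O(1)\big).
\]
Therefore $\varepsilon^{-1/2}(|\Sigma_{R,M}(b)|-C)\le C\varepsilon^{-a}$.
\end{proof}

We measure the distance between directions by $\delta(\theta,\theta')=\min|\theta\pm\theta'|$, and we let $\Gamma(\vartheta)=\{\theta\in S^{n-1}:\delta(\theta,e_1)\le\vartheta\}$. The next lemma aligns the phases at the lattice points whose direction lies in such a cap.

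\begin{lemma}\label{lem:phase}
Let $h_0$ and $\tau$ be as in Lemma \ref{lem:kernel}, and let $\|h-h_0\|_{C^{d_0}}<\tau$. Suppose that $M\ge M_0$, $R\ge M^{2d_0+2}$ and $M^{-1/4}\le\vartheta\le\frac12$. Then there is $p\in\mathcal E$, supported in $\Gamma(2\vartheta)$, such that
\[
\|p\|_{C^d}\le C_d\frac{M^{2d}}R\quad(d\ge0),\qquad |\Sigma_{R,M}(h+p)|\ge c\,\vartheta^{n-1}\log M-C.
\]
The constants, including $M_0$, do not depend on $h$, and $p$ is a Borel function of $h$.
\end{lemma}

\begin{proof}
Let $\Lambda_M=\{z\in\Lambda:|z|\le\sqrt nM+1\}$, which contains the support of $\Pi_M$. If $z,z'\in\Lambda_M$ are not parallel, then $|2z\wedge2z'|\ge1$, and so $\delta(\hat z,\hat z')\ge c_0M^{-2}$. On a ray from the origin that meets $\Lambda$, the points of $\Lambda$ are the odd multiples of the shortest one. Let $V$ be the set of these shortest vectors $v\in\Lambda_M$ with $\hat v\in\Gamma(\vartheta)$.

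For each pair $\pm v\in V$ choose $c_v^+,c_v^-\in[0,2\pi)$ with
\[
Rh(v)+c_v^+\equiv\frac{\pi n}2,\qquad Rh(v)+c_v^-\equiv\frac{\pi n}2+\pi\pmod{2\pi}.
\]
Take an even bump $\psi_v$ that equals one at $\hat v$, is supported where $\delta(\cdot,\hat v)<c_0M^{-2}/2$, and has $\|\psi_v\|_{C^d}\le C_dM^{2d}$. Put $p^\pm=\sum c_v^\pm(R|v|)^{-1}\psi_v$, with one term for each pair. The supports are disjoint, so $p^\pm$ has the required support and size, and $h+p^\pm\in\mathcal U$ if $M_0$ is large.

Use \eqref{eq:asym} for $h+p^\pm$. The remainders contribute $O(1)$ to $\Sigma_{R,M}$. Replacing $A_{h+p^\pm}$ by $A_h$ costs $O(\|p^\pm\|_{C^2}\log M)=O(1)$. The two phases agree at the points of $\Lambda_M$ that are not multiples of a vector of $V$. At the point $tv$, with $t$ odd, the cosine equals $\pm\cos((t-1)\pi n/2)$. Hence
\[
\Sigma_{R,M}(h+p^+)-\Sigma_{R,M}(h+p^-)=2\sum_{v\in V}\frac{A_h(\hat v)}{|v|^n}\sum_{t\text{ odd}}\frac{\Pi_M(tv)}{t^n}\cos\frac{(t-1)\pi n}2+O(1).
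\]
We have $\Pi_M(tv)\le\Pi_M(v)$ and $3^{-2}+5^{-2}+\dots<\frac14$. So the inner sum is at least $\frac34\Pi_M(v)$, which is at least $\frac35\sum_{t\text{ odd}}\Pi_M(tv)t^{-n}$. The difference is therefore at least
\[
c\sum_{z\in\Lambda,\ \hat z\in\Gamma(\vartheta)}\frac{\Pi_M(z)}{|z|^n}-C\ge c\,\vartheta^{n-1}\log M-C.
\]
For the last step it suffices to count the points with $M^{1/2}\le|z|\le M/4$. Take $p=p^+$ if $|\Sigma_{R,M}(h+p^+)|\ge|\Sigma_{R,M}(h+p^-)|$, and $p=p^-$ otherwise.
\end{proof}

\begin{proof}[Proof of the bounds $1\le\alpha\le\frac32$ and of Theorem \ref{thm:main}(ii)]
Lemma \ref{lem:RHI} applies to every body with $\Phi(t)=t$, and gives
\[
\|B_h\|_{L^2(w)}\le C[w]_{A_2}^{1/2}(w)\le C[w]_{A_2}^{3/2}.
\]

For the lower bound let $1<p<\infty$ and $w=|x|^{(n-\varepsilon)(p-1)}$, so that $[w]_{A_p}\approx\varepsilon^{1-p}$ as $\varepsilon\to0$. Let $f=|x|^{\varepsilon-n}\chi_{\{|x|<r\}}$ with $r$ small and fixed. Then $\|f\|_{L^p(w)}^p=\int f\approx1/\varepsilon$. By \eqref{eq:asym}, $B_hf\ge c\varepsilon^{-1}|x|^{-n}$ on the set where $|x|\ge C$ and $\cos(h(x)-\pi n/2)\ge\frac12$. The integral of $|x|^{-np}w$ over this set is comparable to $1/\varepsilon$. Thus
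\begin{equation}\label{eq:lower}
\|B_h\|_{L^p(w)}\ge c/\varepsilon\ge c[w]_{A_p}^{1/(p-1)}.
\end{equation}
In particular $\alpha(h)\ge1$.

For $l\ge2$ let $G_l$ be the set of $h\in\K$ for which $|\Sigma_{R,M}(h)|>(\log R)^{1-1/l}$ for some $R\ge M\ge l$. It is open by \eqref{eq:Sstab}. To see that it is dense, fix $h_0\in\K$ and $d\ge d_0$. Apply Lemma \ref{lem:phase} with $h=h_0$, $\vartheta=\frac12$ and $R=M^{2d+2}$. As $M\to\infty$ we have $\|p\|_{C^d}\to0$ and $|\Sigma_{R,M}(h_0+p)|\ge c_d\log R-C$, so that $h_0+p\in G_l$ for large $M$. By Baire's theorem $\bigcap_lG_l$ is a dense $G_\delta$, and by Lemma \ref{lem:weight} each of its elements has $\alpha(h)\ge\frac32$.
\end{proof}

The same lemmas give an explicit kernel with sharp exponent $3/2$, namely $b(x)=e^{i|x|^2}(1+|x|^2)^{-n/2}$. Its dyadic pieces satisfy \eqref{eq:size}, because $e^{i|x|^2}$ has a bounded Fourier transform. On the other hand $\Sigma_{R,M}(b)\ge c\log M$ for $R=\sqrt{8\pi}$.

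\section{Proofs for the general case}\label{sec:general}

To go below $3/2$ we need cancellation in $B_j$. We only ask for a gain of a power of $j$, and only for functions that are well distributed down to a power of $1/j$ times the scale. Put
\[
s(j)=\lceil30\log_2(j+1)\rceil.
\]

\begin{definition}
Let $P$ be a cube of side $2^{j+3}$. A function $f$ is \emph{spread on $P$} if it is supported in $P$ and $|f|_{P'}\le1$ for each of the $2^{ns(j)}$ dyadic subcubes $P'$ of $P$ of generation $s(j)$. A body $h$ satisfies $(D_\beta)$ if
\[
|\langle B_jf,g\rangle|\le Cj^{-\beta}|P|
\]
for all $j\ge1$, all cubes $P$ of side $2^{j+3}$, and all $f,g$ spread on $P$.
\end{definition}

A spread function has $\|f\|_1\le|P|$. By covering with subcubes, the set $\mathcal T$ of points within distance $t2^j$ of a line satisfies
\begin{equation}\label{eq:tube}
\int_{\mathcal T}|f|\le C(t+j^{-30})^{n-1}|P|.
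\end{equation}

We first show that $(D_\beta)$ implies a weighted bound. The following lemma will control the parts of $f$ and $g$ that are not spread.

\begin{lemma}\label{lem:sparse}
Let $\mathcal S$ be a finite family of cubes of a dyadic grid, with at most $H$ different side lengths, such that $\sum_{S'\in\mathcal S,\,S'\subset S}|S'|\le2|S|$ for all $S\in\mathcal S$. Then, for $v\in A_2$,
\[
\sum_{S\in\mathcal S}|S|\,|f|_S|g|_S\le C\big(H[v]_{A_2}\big)^{1/2}\|f\|_{L^2(v)}\|g\|_{L^2(v^{-1})}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=v^{-1}$. By the two weight theorem for positive dyadic operators \cite{NTV,LSU}, the best constant is at most $C(\mathfrak T+\mathfrak T^*)$. Here $\mathfrak T$ is the least number such that
\[
\int\Big(\sum_{S\in\mathcal S,\,S\subset P}\sigma_S\chi_S\Big)^2v\le\mathfrak T^2\sigma(P)\qquad\text{for all dyadic }P,
\]
and $\mathfrak T^*$ is obtained by interchanging $\sigma$ and $v$. The left side is at most
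\[
2\sum_{S\subset P}\sigma_S\sum_{S'\subset S}\sigma_{S'}v_{S'}|S'|\le4[v]_{A_2}\sum_{S\subset P}\sigma(S)\le4H[v]_{A_2}\sigma(P).
\]
The estimate for $\mathfrak T^*$ is the same.
\end{proof}

\begin{lemma}\label{lem:decay}
If $h$ satisfies $(D_\beta)$ with $\beta\ge\frac12$, then \eqref{eq:mixed} holds. If $h$ satisfies $(D_\beta)$ with $0<\beta<\frac12$, then
\[
\|B_h\|_{L^2(w)}\le C[w]_{A_2}^{1/2}(w)^{1-\beta}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:RHI} it is enough to prove, with $s=s(2N)$, that
\begin{equation}\label{eq:block}
\|B^N\|_{L^2(v)}\le C\big(N^{1-\beta}+\sqrt{Ns}\big)[v]_{A_2}^{1/2}.
\end{equation}
Let $f,g$ be bounded with compact support, and put $F=|f|$ and $G=|g|$. Consider the $3^n$ dyadic grids
\[
\big\{2^i\big([0,1)^n+\zeta+(-1)^it/3\big):i\in\Z,\ \zeta\in\Z^n\big\},\qquad t\in\{0,1,2\}^n.
\]
The middle thirds $\frac13P$ of all their cubes of side $2^{j+3}$ partition $\R^n$, and $B_j(f\chi_{\frac13P})$ is supported in $P$. So we may fix one grid and estimate the sum of $|\langle B_j(f\chi_{\frac13P}),g\chi_P\rangle|$ over $N\le j<2N$ and over its cubes $P$ of side $2^{j+3}$.

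Let $E_P$ be the union of the subcubes $P'$ of $P$ of generation $s$ with $F_{P'}>2F_P$. Define $E'_P$ in the same way from $G$. Since $s\ge s(j)$, the function $f\chi_{\frac13P\setminus E_P}$ is $2F_P$ times a spread function, and $g\chi_{P\setminus E_P'}$ is $2G_P$ times a spread function. By $(D_\beta)$ and \eqref{eq:size},
\begin{equation}\label{eq:three}
|\langle B_j(f\chi_{\frac13P}),g\chi_P\rangle|\le C\big(j^{-\beta}|P|F_PG_P+F(E_P)G_P+F_P\,G(E_P')\big).
\end{equation}
By \eqref{eq:onescale}, the first terms contribute $CN^{1-\beta}[v]_{A_2}^{1/2}$ to the norm. The other two are symmetric, and we treat the second.

Put $\Delta_P=|P|\sqrt{F_P}-\sum_{P'}|P'|\sqrt{F_{P'}}\ge0$, where $P'$ runs over the subcubes of generation $s$. Expanding the square,
\[
\sum_{P'}|P'|\big(\sqrt{F_{P'}}-\sqrt{F_P}\big)^2=2\sqrt{F_P}\,\Delta_P.
\]
If $F_{P'}>2F_P$, the square is at least $F_{P'}/12$. Hence
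\begin{equation}\label{eq:EP}
F(E_P)\le24\sqrt{F_P}\,\Delta_P.
\end{equation}

Split the indices $j$ into residue classes modulo $s$. There are at most $\min\{s,N\}$ classes, each with at most $H=\lceil N/s\rceil$ elements. Let $\mathcal G$ be the family of cubes belonging to one class and satisfying $F_PG_P>0$. We select principal cubes $\mathcal S\subset\mathcal G$ as follows. The maximal cubes of $\mathcal G$ are principal. If $S$ is principal, so are the maximal cubes $P\in\mathcal G$ inside $S$ with $F_P>4F_S$ or $G_P>4G_S$. These cover at most half of $S$, so Lemma \ref{lem:sparse} applies to $\mathcal S$.

Let $\pi(P)$ be the smallest principal cube containing $P\in\mathcal G$. If $\pi(P)=S$, then $F_P\le4F_S$ and $G_P\le4G_S$. The sum of $\Delta_P$ over all subcubes of $S$ whose generation is a multiple of $s$ telescopes, and is at most $|S|\sqrt{F_S}$. By \eqref{eq:EP},
\[
\sum_{\pi(P)=S}F(E_P)G_P\le192\sqrt{F_S}\,G_S\sum_{\pi(P)=S}\Delta_P\le192\,|S|F_SG_S.
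\]
Summing over $S$ by Lemma \ref{lem:sparse}, and then over the classes, the second terms of \eqref{eq:three} contribute at most
\[
C\min\{s,N\}\,H^{1/2}[v]_{A_2}^{1/2}\le C\sqrt{Ns}\,[v]_{A_2}^{1/2}.
\]
This proves \eqref{eq:block}.
\end{proof}

We now construct the random perturbation. For $k\ge1$ let $\{\theta_{k\nu}\}_\nu$ be a maximal $2^{-k}$-separated set of directions for the distance $\delta$. Let $\psi_{k\nu}\in\mathcal E$ satisfy $0\le\psi_{k\nu}\le1$ and $\|\psi_{k\nu}\|_{C^d}\le C_d2^{kd}$, and be equal to one where $\delta(\cdot,\theta_{k\nu})\le2^{-k}$ and to zero where $\delta(\cdot,\theta_{k\nu})\ge2^{1-k}$. Let $\omega_{k\nu}$ be independent random variables, uniform on $[-1,1]$, and put
\[
q_k=2^{-k^2}\sum_\nu\omega_{k\nu}\psi_{k\nu}.
\]
The supports have bounded overlap, so $\|q_k\|_{C^d}\le C_d2^{kd-k^2}$. Thus $\sum_kq_k$ converges in $\mathcal E$, and its law has compact support.

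At distance $2^j$ we use only the randomness of level $k(j)=\lfloor\sqrt j/2\rfloor$. Fix a Lipschitz function $0\le\phi\le1$ that equals one for $\frac12\le|z|\le2$ and is supported in $\frac14\le|z|\le3$. The following lemma is the heart of the proof. Its point is that the exceptional event does not depend on $f$ and $g$.

\begin{lemma}\label{lem:random}
Fix $\eta>0$. For $j\ge4$ let $u_j\in\mathcal E$ be a Borel function of the variables $\omega_{k\nu}$ with $k\ne k(j)$. Suppose that $\|u_j\|_{C^1}\le C$ for all $j$ and all outcomes. Put
\[
H_j=u_j+\eta q_{k(j)},\qquad \kappa_j(z)=\phi(2^{-j}z)e^{iH_j(z)}.
\]
Then almost surely there is $C'$ such that
\begin{equation}\label{eq:random}
\Big|\iint\kappa_j(x-y)f(y)g(x)\,dy\,dx\Big|\le C'j^{-2}|P|^2
\end{equation}
for all $j\ge4$, all cubes $P$ of side $2^{j+3}$, and all $f,g$ spread on $P$.
\end{lemma}

\begin{proof}
By translation we take $P=[0,2^{j+3}]^n$. The estimate is trivial for bounded $j$, so let $j$ be large. Write $k=k(j)$ and $L=j^6$. A \emph{configuration} consists of points $x_1,\dots,x_L,y_1,\dots,y_L\in P$ and unimodular numbers $\lambda_1,\dots,\lambda_L,\mu_1,\dots,\mu_L$. We put $z_{ab}=x_a-y_b$ and
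\[
Z=L^{-2}\sum_{a,b}\lambda_a\mu_b\,\kappa_j(z_{ab}).
\]
The configuration is \emph{separated} if $\delta(\hat z_{ab},\hat z_{a'b'})>5\cdot2^{-k}$ whenever $(a,b)\ne(a',b')$ and $|z_{ab}|,|z_{a'b'}|\ge2^{j-3}$.

We first show that almost surely, for all large $j$,
\begin{equation}\label{eq:config}
|Z|\le Cj^{-2}\qquad\text{for every separated configuration.}
\end{equation}
Round the points to $j^{-2}\Z^n$ and the unimodular numbers to a fixed $j^{-2}$-net of the circle. Since $\kappa_j$ has a bounded Lipschitz constant, $Z$ changes by $O(j^{-2})$. After rounding, the vectors $z_{ab}$ with $\phi(2^{-j}z_{ab})\ne0$ have directions at mutual distance greater than $4\cdot2^{-k}$. There are at most $e^{CjL}=e^{Cj^7}$ rounded configurations.

Fix one of them with this separation property. For each $(a,b)$ with $\phi(2^{-j}z_{ab})\ne0$ choose an index $\nu(a,b)$ with $\delta(\hat z_{ab},\theta_{k\nu(a,b)})\le2^{-k}$. The corresponding bump equals one at $\hat z_{ab}$ and vanishes at the directions of all the other such pairs. Condition on all the random variables except the $\omega_{k\nu(a,b)}$. Then
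\[
H_j(z_{ab})=c_{ab}+\eta2^{-k^2}|z_{ab}|\,\omega_{k\nu(a,b)}
\]
with constants $c_{ab}$, so the terms $\kappa_j(z_{ab})$ are independent. Since $2^{-k^2}|z_{ab}|\ge2^{3j/4-2}$, each has mean $O(2^{-3j/4})$. By Hoeffding's inequality,
\[
\mathbb P(|Z|>2j^{-2})\le4\exp(-j^{-4}L^2/4)=4e^{-j^8/4}.
\]
As $\sum_je^{Cj^7-j^8/4}<\infty$, the Borel--Cantelli lemma gives \eqref{eq:config}.

Now fix an outcome for which \eqref{eq:config} holds, and let $f,g$ be spread on $P$. We may assume that $\|f\|_1,\|g\|_1\ge j^{-2}|P|$, since otherwise \eqref{eq:random} is clear. Draw the points $y_b$ with density $|f|/\|f\|_1$ and the points $x_a$ with density $|g|/\|g\|_1$, all independently. Let $\lambda_a$ and $\mu_b$ be the phases of $g(x_a)$ and $f(y_b)$. The integral in \eqref{eq:random} equals $\|f\|_1\|g\|_1$ times the mean of $Z$ over this sample. Since $|Z|\le1$, it remains to show that the sample is separated except with probability $O(j^{-2})$.

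Consider two distinct pairs $(a,b)$ and $(a',b')$. If $b\ne b'$, condition on all the points except $y_{b'}$. For these pairs to violate separation, $y_{b'}$ must lie within $C2^{j-k}$ of the line through $x_{a'}$ parallel to $z_{ab}$. As $2^{-k}\le j^{-30}$ for large $j$, \eqref{eq:tube} shows that this has probability at most $Cj^{-28}$. If $b=b'$, then $a\ne a'$, and we argue in the same way with $x_{a'}$. There are at most $L^4=j^{24}$ choices of the two pairs, so the total probability is $O(j^{-4})$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $h\in\K$ and $0<\beta\le2$. Suppose that functions $H_j$ satisfy the conclusion \eqref{eq:random}, and that for all large $j$ we have $h=H_j$ outside a cap $\Gamma(\vartheta)$ with $\vartheta^{n-1}\le Cj^{-\beta}$. Then $h$ satisfies $(D_\beta)$.
\end{lemma}

\begin{proof}
For fixed $x\in P$, the points $y\in P$ for which the direction of $x-y$ is in $\Gamma(\vartheta)$ lie within $C\vartheta2^j$ of a line. By \eqref{eq:tube}, the estimate \eqref{eq:random} therefore holds with $h$ in place of $H_j$ and $j^{-\beta}$ in place of $j^{-2}$. By conjugation it also holds with $-h$.

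By \eqref{eq:asym},
\[
b_j(z)=2^{-jn}A(2^{-j}z)\cos\Big(h(z)-\frac{\pi n}2\Big)+O(2^{-j(n+1)}),
\]
where $A(z)=\varphi(z)|z|^{-n}A_h(\hat z)$. The error contributes $O(2^{-j}|P|)$ to $\langle B_jf,g\rangle$. Expanding $A$ in a Fourier series on $[-\pi,\pi]^n$, we get $A(z)=\phi(z)\sum_{\zeta\in\Z^n}c_\zeta e^{i\zeta\cdot z}$ with $\sum|c_\zeta|<\infty$. The exponentials can be absorbed into $f$ and $g$, which remain spread. Summing over $\zeta$ gives $(D_\beta)$.
\end{proof}

\subsection{The mixed bound for almost every body}

\begin{proof}[Proof of Theorem \ref{thm:mixed} and of Theorem \ref{thm:main}(i)]
Let $h_0\in\mathcal E$ be arbitrary, let $\eta>0$, and put $h=h_0+\eta\sum_kq_k$. Apply Lemma \ref{lem:random} with $u_j=h-\eta q_{k(j)}$, so that $H_j=h$. By Lemmas \ref{lem:transfer} and \ref{lem:decay}, almost surely either $h\notin\K$ or $h$ satisfies \eqref{eq:mixed}.

For fixed $C$, the set of bodies that satisfy \eqref{eq:mixed} for all weights is closed in $\K$. Indeed, by \eqref{eq:stab} the pairing $\langle B_hf,g\rangle$ is continuous in $h$ when $f$ and $g$ are bounded with compact support. So the bodies for which \eqref{eq:mixed} holds with no constant form a Borel set. We have just shown that the law of $\sum_kq_k$ vanishes on all its translates. This set is therefore shy.

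From \eqref{eq:mixed} we get $\|B_h\|_{L^2(w)}\le C[w]_{A_2}\log^{1/2}(e+[w]_{A_2})$, and hence $\alpha(h)=1$. The sharp extrapolation theorem \cite{DGPP} turns an $L^2(w)$ bound $\Psi([w]_{A_2})$, with $\Psi$ increasing, into the $L^p(w)$ bound $C\Psi(C[w]_{A_p}^{\max\{1,1/(p-1)\}})$. This is \eqref{eq:Lp}.

By \eqref{eq:lower} the power of $[w]_{A_p}$ is at least $1/(p-1)$. Since $B_h$ is self-adjoint and $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, the same bound for $p'$ shows that it is at least $1$.
\end{proof}

\subsection{Bodies with a prescribed exponent}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The case $a=\frac32$ is part (ii). The case $a=1$ follows from the previous proof on letting $\eta\to0$. So let $a=\frac32-\beta$ with $0<\beta<\frac12$. Fix $h_0\in\K$, an integer $d\ge d_0$, and a small $\eta>0$. We construct a body with exponent $a$ within $C\eta$ of $h_0$ in the norm of $C^d$.

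For a rapidly increasing sequence of integers $M_l$, $l\ge1$, put
\[
R_l=M_l^{2d+2l+2},\qquad \vartheta_l=(\log R_l)^{-\beta/(n-1)}.
\]
Let $k_l$ be the least positive integer with $2^{-k_l^2}\le R_l^{-4n}$. Define recursively
\[
h_l=h_0+\eta\sum_{k\le k_l}q_k+\sum_{i<l}p_i,
\]
and let $p_l$ be given by Lemma \ref{lem:phase} for $h_l$, $M_l$, $R_l$ and $\vartheta_l$.

The constants in that lemma do not depend on $h_l$. So the $M_l$ can be chosen in advance, independently of the outcome, in such a way that $M_l\ge M_0$, $M_l^{-1/4}\le\vartheta_l\le\frac12$, and
\[
\|p_l\|_{C^{d+l}}\le\eta2^{-l},\qquad R_{l+1}\ge R_l^{4n},\qquad \log M_l\ge(\log R_l)^{1-1/l}.
\]
For small $\eta$, every $h_l$ is then within $\tau$ of $h_0$ in $C^{d_0}$, as the lemma requires. Note that $p_l$ depends only on the variables $\omega_{k\nu}$ with $k\le k_l$. Put
\[
h=h_0+\eta\sum_kq_k+\sum_lp_l.
\]
The series converge in $\mathcal E$, we have $\|h-h_0\|_{C^d}\le C\eta$, and $h\in\mathcal U$.

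For the lower bound, observe that $\|h-h_l-p_l\|_\infty\le C2^{-k_l^2}+C/R_{l+1}\le CR_l^{-4n}$. By \eqref{eq:Sstab} and Lemma \ref{lem:phase},
\[
|\Sigma_{R_l,M_l}(h)|\ge c\,(\log R_l)^{1-\beta-1/l}-C.
\]
Lemma \ref{lem:weight} gives $\alpha(h)\ge\frac32-\beta$ for every outcome.

For the upper bound, apply Lemma \ref{lem:random} with
\[
u_j=h_0+\eta\sum_{k\ne k(j)}q_k+\sum_{l:\,k_l<k(j)}p_l,
\]
which does not depend on the variables of level $k(j)$. The difference $h-H_j$ is the sum of the $p_l$ with $k_l\ge k(j)$. For large $j$ these indices satisfy $\log R_l\ge cj$. So $h=H_j$ outside a cap $\Gamma(\vartheta)$ with $\vartheta^{n-1}\le Cj^{-\beta}$. By Lemmas \ref{lem:transfer} and \ref{lem:decay}, almost surely
\[
\|B_h\|_{L^2(w)}\le C[w]_{A_2}^{1/2}(w)^{1-\beta}\le C[w]_{A_2}^{a},\qquad w\in A_2.
\]
Hence $\alpha(h)=a$ almost surely.
\end{proof}

\subsection{The Euclidean ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
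Necessarily $a\ge1$, by \eqref{eq:lower}. For $h(x)=|x|$ the amplitude $A_h$ is a positive constant. By \eqref{eq:asym}, $\Sigma_{R,M}(h)$ equals this constant times the sum in the statement, up to an error $O(1)$. The result now follows from Lemma \ref{lem:weight}.
\end{proof}

\end{document}
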